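# Linear Feedback Coding for the Gaussian Broadcast Channel with Any Number of Unequal Receivers

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies the $K$-receiver Gaussian broadcast channel with noiseless output feedback and independent noises of arbitrary variances. It is shown that the Ozarow–Leung outer bound is asymptotically tight at high rates, uniformly in $K$ and in the variances. If every nonzero rate is at least $r$ nats, a linear feedback code needs only $1+O(e^{-2r/5})$ times the power given by the bound. In effect, feedback raises the signal-to-noise ratio of each receiver to the sum of its own and those of all weaker receivers. The code is built from a complex solution of a system of weighted power-sum equations, and a solution with a bounded rate overhead per receiver is found by averaging over all solutions. Further, the capacity region is characterized to within 27 dB wherever all nonzero rates are at least one nat. At arbitrary rates, it is characterized to within a power factor that is logarithmic in the ratio of the largest to the smallest noise variance. Neither gap depends on $K$.

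## I. Introduction

The receivers of a broadcast system observe one signal through independent noises. If they could pool their observations, maximal-ratio combining would add up their signal-to-noise ratios (SNRs). Feedback gives all the observations to the transmitter instead. This paper asks how much of the combining gain the transmitter can pass on to the receivers.

Consider $K$ receivers with noise variances $1/g_k$, where $g_1\le\dots\le g_K$, and rates $R_k$ in nats. Write
$$S_k=R_1+\dots+R_k,\qquad G_k=g_1+\dots+g_k,\qquad S_0=0 .$$
The outer bound of Ozarow and Leung [1], extended to $K$ receivers by Kramer [2], gives each receiver the outputs of all weaker ones. It shows that the transmit power must be at least
$$P_{\rm OL}(\mathbf R)=\sum_{k=1}^K\frac{e^{2S_k}-e^{2S_{k-1}}}{G_k}. \tag{1}$$
Without feedback, the minimum power is the same sum with $g_k$ in place of $G_k$ [3]. The two expressions can differ by a factor approaching $K$. The aim of this paper is to locate the capacity region between them with an accuracy that does not deteriorate with $K$.

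### A. Related Work

Feedback does not enlarge the capacity region of a physically degraded Gaussian broadcast channel [4]. With independent noises it does, as shown in [1] by extending the Schalkwijk–Kailath scheme [5]. Kramer [2] gave a scheme for $K$ receivers. Nonlinear schemes for general broadcast channels appear in [6], [7].

Control-theoretic codes were developed by Elia [8] and by Ardestanizadeh, Minero and Franceschetti [9]. For $K$ receivers with *equal* variances, the sum rate in [9] approaches the full-cooperation bound at high SNR. Gastpar, Lapidoth, Steinberg and Wigger [10] proved the same for *two* receivers with arbitrary variances and partially correlated noises. Belhadj Amor, Steinberg and Wigger [11] established a duality with the multiple-access channel. It yields the linear-feedback region for two receivers, and the linear-feedback sum capacity for $K$ equal receivers.

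The results of [9] and [10] are the closest to this paper. For the capacity region with general $K$ and unequal variances, we know of no earlier guarantee whose order is better than the factor $K$ above.

### B. Main Contributions

*1) Maximal-Ratio Node Placement:* As in [8], [9], each message is attached to points of the complex plane, here called nodes. For equal receivers, the nodes of [9] form a regular polygon. For unequal receivers, the full combining gain calls for nodes of unequal moduli, and a node of small modulus forces a high rate on its receiver. This paper shows that, after giving up a small fraction of the total gain, the ratio of the moduli can be kept bounded independently of $K$.

*2) Incremental Layering:* The remaining rate of each receiver is added in further layers, which also flatten the transmit spectrum. Groups of receivers are then superposed with arbitrarily small loss. The use of Blaschke products in feedback codes is familiar from [8], [12]. The layers use Carathéodory's approximation of bounded analytic functions by such products [13].

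*3) Vanishing Gap in the High-Rate Regime:* The main result is that the minimum power $P^*(\mathbf R)$ satisfies
$$P_{\rm OL}(\mathbf R)\le P^*(\mathbf R)\le\big(1+288\,e^{-2r/5}\big)P_{\rm OL}(\mathbf R)$$
whenever $r=\min_kR_k\ge13$. This holds for every $K$ and all gains.

*4) Gap Independent of $K$ at All Rates:* For all rate tuples, the minimum power is determined to within a factor of order
$$\min\{\,1+1/r,\ 1+\log(g_K/g_1)\,\}.$$
The second term requires an additional outer bound. It uses an auxiliary receiver, in the spirit of [14], and reverse hypercontractivity, which was applied to converses in [15], [16]. A universal constant is not obtained when the rates are small and the gains are also widely spread. No constants have been optimized.

### C. Organization of This Paper

Section II gives the model and the code, and proves the vanishing-gap theorem. Section III treats arbitrary rates. Section IV summarizes the results. The longer proofs are in the appendices.

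## II. Gaussian Broadcast Channel with Feedback: High Rates

### A. Channel Model and Definitions

At time $i$, receiver $k$ observes
$$Y_{k,i}=X_i+Z_{k,i},\qquad Z_{k,i}\sim\mathcal N(0,1/g_k).$$
The noises are independent across $k$ and $i$. The messages $M=(M_1,\dots,M_K)$ are independent and uniform. The input $X_i$ is a function of $M$ and all past outputs, so the transmitter knows all past noises. Receiver $k$ decodes $M_k$ from its own outputs $Y_k^N$, where $N$ is the blocklength. Logarithms are natural unless marked otherwise.

Let $P^*(\mathbf R)$ be the infimum of the expected average powers at which the rates $\mathbf R$ can be approached with vanishing error probability. This function describes the capacity region at every power. Let $P_{\rm lin}(\mathbf R)\ge P^*(\mathbf R)$ be the same infimum over *linear feedback codes*, whose input is a function of $M$ plus a linear function of the past noises. Both functions are convex, by time sharing.

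Receivers of rate zero are deleted before $G_k$ and the other quantities are formed. The codes below ignore them, and the outer bounds remain valid when their outputs are fed back. Thus $r=\min_kR_k>0$.

### B. Outer Bound and Achievable Rate Region

**Theorem 1 (Outer Bound [1], [2]).** $P^*(\mathbf R)\ge P_{\rm OL}(\mathbf R)$.

*Proof:* A proof of this form of the bound is included in Appendix A. ∎

A *design* assigns to each receiver $k$ a finite set $\Lambda_k$ of *nodes* in $\{0<|z|<1\}$, and a function $c_k$ analytic on a neighborhood of the closed unit disk. The sets $\Lambda_k$ are disjoint, and
$$c_j(0)=0,\qquad c_j(\lambda)=-\delta_{jk}\quad\text{for }\lambda\in\Lambda_k. \tag{2}$$
The rates and the power of the design are
$$R_k=\sum_{\lambda\in\Lambda_k}\log\frac1{|\lambda|},\qquad P=\sum_k\frac{\|c_k\|^2}{g_k},$$
where $\|c\|^2$ is the mean of $|c|^2$ on the unit circle. The following is a transfer-function form of the codes of [8], [9].

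**Theorem 2 (Achievable Rate Region).** If a design has rates $\mathbf R$ and power $P$, then $P_{\rm lin}(\mathbf R)\le P$.

*Proof:* Regard $2N$ real channel uses as $N$ complex ones. For the analysis, extend the noises to infinite sequences and put $Z_j(z)=\sum_{i\ge0}Z_{j,i}z^i$. This series converges almost surely for $|z|<1$.

*Encoding:* Fix a small $\eta>0$. The message $M_k$ selects, for each $\lambda\in\Lambda_k$, a point $\theta_\lambda$ of a grid of spacing $(e^\eta|\lambda|)^N$ in the unit square. This carries $\log(1/|\lambda|)-\eta+o(1)$ nats per real channel use. Let $L$ be the polynomial of least degree with $L(\lambda)=\theta_\lambda$ at all nodes. The transmitter sends the first $N$ coefficients of
$$X(z)=L(z)+\sum_jc_j(z)Z_j(z).$$
This uses only past noises because $c_j(0)=0$. The coefficients of $L$ are bounded, so the power per real use is at most $P+O(1/N)$.

*Decoding:* By (2), the series $Y_k(z)=X(z)+Z_k(z)$ equals $\theta_\lambda$ at each $\lambda\in\Lambda_k$. Its coefficients have bounded second moments. Hence $\sum_{i<N}Y_{k,i}\lambda^i$ differs from $\theta_\lambda$ by $O(|\lambda|^N)$ in root mean square. By Chebyshev's inequality, rounding to the grid succeeds with probability tending to one. ∎

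For a single receiver, the node $\lambda=e^{-R}$ and the function $c(z)=\frac{1-z/\lambda}{1-\lambda z}-1$ give power $(e^{2R}-1)/g$. This is called the *single-user design*.

### C. Incremental Layering

The two lemmas below enlarge a design by adding nodes close to the unit circle. Both use the following *correction step*.

Suppose that the new nodes are the zeros of a function $b_\ell$, analytic on the closed disk, with $|b_\ell|=1$ on the circle. Suppose that $b_\ell$ has a nonzero limit at each old node as $\ell\to\infty$. Then old and new nodes are distinct for large $\ell$. Suppose also that (2) holds exactly at zero and at the new nodes, and up to $o(1)$ at the old nodes.

Add $b_\ell q_{j,\ell}$ to the $j$th function, where $q_{j,\ell}$ is the polynomial of least degree that vanishes at zero and cancels the errors at the old nodes. Then (2) holds exactly. The correction tends to zero uniformly on the circle.

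**Lemma 1 (Superposition).** Consider two designs for disjoint sets of receivers. Let the first have sum rate $S$ and power $P_1$, and let the second have power $P_2$. For every $\eta>0$, there is a design for all these receivers with the same rates and with power at most $P_1+e^{2S}P_2+\eta$.

*Proof:* Let $b(z)=\prod_\lambda\frac{\lambda-z}{1-\bar\lambda z}$, the product being over the nodes of the first design. Then $|b(0)|=e^{-S}$.

In the first design, replace each node by its $\ell$th roots and $c_k(z)$ by $c_k(z^\ell)$. This preserves rates and norms. In the second design, keep the nodes and multiply each function by $b(z^\ell)/b(0)$. This multiplies the power by $e^{2S}$.

Condition (2) holds at zero and at the roots. It holds up to $o(1)$ at the nodes of the second design, where $z^\ell\to0$. Apply the correction step with $b_\ell(z)=b(z^\ell)$. ∎

**Lemma 2 (Shaping Layer).** Fix a design and a receiver $k$. Let $h$ be a polynomial with $0<|h|<1$ on the closed unit disk. For every $\eta>0$, there is a design in which $R_k$ is increased by $\log(1/|h(0)|)$, the other rates are unchanged, and the new functions satisfy
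$$|\tilde c_j|\le\frac{|c_j|+2\delta_{jk}}{|h|}+\eta\qquad\text{on the unit circle.}$$

*Proof:* Let $\bar h$ be $h$ with conjugated coefficients. For $\ell>\deg h$, put
$$b_\ell(z)=\frac{h(z)-z^\ell}{1-z^\ell\,\bar h(1/z)} .$$
The polynomial $z^\ell\bar h(1/z)$ has modulus less than one on the closed disk, so $b_\ell$ is analytic there. Moreover $|b_\ell|=1$ on the circle, $b_\ell(0)=h(0)$, and $b_\ell\to h$ in the open disk.

By Rouché's theorem, all $\ell$ zeros of $z^\ell-h(z)$ lie in the open disk. Their moduli have product $|h(0)|$. They are simple for large $\ell$, since a multiple zero would satisfy $\ell h(z)=zh'(z)$. Add these zeros to $\Lambda_k$, set
$$\tilde c_j=(c_j+\delta_{jk})\,b_\ell/h-\delta_{jk},$$
and apply the correction step. ∎

### D. Vanishing Gap in the High-Rate Regime

Consider $n$ receivers with one node $1/t_k$ each. The proof below shows that, after shaping, their power at sum rate $\sigma$ is close to $e^{2\sigma}\sum_k|s_k|^2/g_k$, where
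$$s_k=\prod_{j\ne k}\frac{t_k}{t_k-t_j}. \tag{3}$$
These numbers sum to one, so they act as combining weights. The best choice is $s_k\propto g_k$. The difficulty is that receiver $k$ must then have rate at least $\log|t_k|$. The next lemma bounds this overhead independently of $n$.

**Lemma 3 (Node Placement).** Let $n\ge2$ and $0<\varepsilon\le1$. Let $s_1\ge\dots\ge s_n>0$ have sum one and satisfy
$$s_{j+1}+\dots+s_n\ge\varepsilon\Big(\frac1j-\frac1n\Big),\qquad1\le j<n. \tag{4}$$
Then there are distinct nonzero complex numbers $t_1,\dots,t_n$ that satisfy (3) and
$$\max_k|t_k|\le900\,\varepsilon^{-3/2}\min_k|t_k| .$$

*Proof:* See Appendix B. ∎

**Theorem 3 (Vanishing Gap in the High-Rate Regime).** For every $K$, all gains, and every rate tuple with $r\ge13$,
$$P_{\rm OL}(\mathbf R)\le P^*(\mathbf R)\le P_{\rm lin}(\mathbf R)\le\big(1+288\,e^{-2r/5}\big)P_{\rm OL}(\mathbf R).$$
Moreover, for every $\eta>0$ some design has rates exactly $\mathbf R$ and power at most the right side plus $\eta$.

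*Proof:* Put $\varepsilon=16e^{-2r/5}$. Then $\varepsilon\le1/10$ and $e^r=1024\,\varepsilon^{-5/2}$. Throughout, $\eta$ denotes a positive term that can be made arbitrarily small.

(i) *Forming groups.* Suppose that receivers $1,\dots,m$ are still ungrouped, starting with $m=K$. Let $u_1\ge\dots\ge u_m$ be their gains divided by $G_m$. Choose $n\in\{1,\dots,m\}$ to maximize
$$u_1+\dots+u_n+\varepsilon/n .$$
The $n$ strongest of these receivers form a group, and the procedure continues with the rest.

Comparing $n$ with $m$ shows that the total gain $G$ of the group satisfies $G\ge(1-\varepsilon)G_m$. Comparing $n$ with each $j<n$ shows that $u_1,\dots,u_n$ satisfy (4). Hence so do the weights $s_k=u_kG_m/G$.

(ii) *A design for one group.* Let the group have sum rate $\sigma$. We claim that it has a design with the required rates and with power at most
$$(1+5\varepsilon)^2e^{2\sigma}/G+\eta. \tag{5}$$
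For $n=1$, use the single-user design. For $n\ge2$, number the members of the group $1,\dots,n$ for this step, so that $s_k=g_k/G$. Take the $t_k$ from Lemma 3. Since (3) is scale invariant, we may assume $\min|t_k|=1+1/\varepsilon$. Then
$$1+|t_k|\le1+990\,\varepsilon^{-5/2}<e^{R_k}. \tag{6}$$

Start from
$$\Lambda_k=\{1/t_k\},\qquad c_k^0(z)=-s_kt_kz\prod_{j\ne k}(1-t_jz).$$
By (3), this is a design with rates $\log|t_k|$. Apply Lemma 2 once for each receiver $k$, with
$$h_k(z)=e^{-R_k}(\bar t_k-z).$$
This is allowed by (6), and it raises the rate of receiver $k$ to exactly $R_k$. On the unit circle $|h_k(z)|=e^{-R_k}|1-t_kz|$. The final functions therefore satisfy
$$
\begin{aligned}
|c_k|&\le\frac{|c_k^0|+2}{\prod_j|h_j|}+\eta
=e^\sigma\left(\frac{s_k|t_k|}{|1-t_kz|}+\frac2{\prod_j|1-t_jz|}\right)+\eta\\
&\le e^\sigma\big((1+\varepsilon)s_k+2\varepsilon^n\big)+\eta .
\end{aligned}
$$
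By (4), $s_k\ge\varepsilon/(n(n-1))$. Thus $2\varepsilon^n\le2n(n-1)\varepsilon^{n-1}s_k\le4\varepsilon s_k$. Since $\sum_ks_k^2/g_k=1/G$, the claim (5) follows.

(iii) *Superposing the groups.* Apply Lemma 1 repeatedly, always with the weaker group as the first design. Let $\mathcal M$ be the set of largest indices of the groups, in the original numbering. The total power is at most
$$\frac{(1+5\varepsilon)^2}{1-\varepsilon}\sum_{m\in\mathcal M}\frac{e^{2S_m}}{G_m}+\eta .$$
Since $e^{-2r}\le\varepsilon$, we have $(1-\varepsilon)e^{2S_m}\le e^{2S_m}-e^{2S_{m-1}}$. The sum is therefore at most $P_{\rm OL}/(1-\varepsilon)$. Finally,
$$\frac{(1+5\varepsilon)^2}{(1-\varepsilon)^2}\le1+18\varepsilon=1+288\,e^{-2r/5}.$$
Theorems 1 and 2 complete the proof. ∎

## III. Gaussian Broadcast Channel with Feedback: Arbitrary Rates

A receiver of small rate cannot contribute its whole gain. This section shows that the contribution should be weighted by the rate. Define
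$$F_k=\sum_{j\le k}\min\{R_j,1\}\,g_j,\qquad \hat G_k=g_k+F_{k-1},$$
and
$$\hat P(\mathbf R)=\sum_{k=1}^K\frac{e^{2S_k}-e^{2S_{k-1}}}{\hat G_k}. \tag{7}$$

### A. Outer Bound and Achievable Rate Region

**Theorem 4 (Outer Bound at Arbitrary Rates).** For every $m\le K$,
$$P^*(\mathbf R)\ge\frac{e^{2S_m}-1}{12\,\hat G_m}.$$

*Proof:* The high-rate receivers are allowed to cooperate, while all low-rate receivers are compared with one auxiliary receiver. See Appendix C. ∎

**Theorem 5 (Achievability at Arbitrary Rates).** $P_{\rm lin}(\mathbf R)\le500\,\hat P(\mathbf R)$.

*Proof:* The low-rate receivers take turns at high rates, and Theorem 3 is applied in each turn. See Appendix D. ∎

### B. Capacity Region to Within a Gap Independent of $K$

**Theorem 6 (Gap at Arbitrary Rates).** For every $K$, all gains and all rates, the upper bound of Theorem 5 exceeds the best lower bound of Theorems 1 and 4 by a factor of at most
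$$\min\Big\{500\max\{1,1/r\},\ \ 24000\Big(1+\log_2\frac{g_K}{g_1}\Big)\Big\}.$$

*Proof:* (i) Since $\hat G_k\ge\min\{r,1\}G_k$, we have $\hat P\le\max\{1,1/r\}P_{\rm OL}$.

(ii) Divide the receivers into classes according to the value of $\lfloor\log_2(g_k/g_1)\rfloor$. Let $m$ be the largest index of a class. For $k$ in this class, $g_m\le2g_k\le2\hat G_k$, so
$$\hat G_m\le\hat G_k+g_m(1+S_m-S_k)\le\big(3+2(S_m-S_k)\big)\hat G_k .$$
The class therefore contributes to (7) at most
$$\frac1{\hat G_m}\int_0^{S_m}\big(3+2(S_m-x)\big)\,2e^{2x}\,dx\le\frac{4(e^{2S_m}-1)}{\hat G_m}.$$
This is 48 times the bound of Theorem 4. There are at most $1+\log_2(g_K/g_1)$ classes. ∎

### C. Comments on the Low-Rate Regime

Some condition on the rates is necessary for the bound (1) to be uniformly tight. Take $g_k=1$ and $R_k=r=1/K$. Then $P_{\rm OL}=O(r\log(1/r))$, whereas Theorem 4 gives $P^*\ge(e^2-1)/24$. The estimate $P^*\le500\,P_{\rm OL}/r$ for $r\le1$ is thus of the best possible order up to a logarithm.

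When $r$ is small and $g_K/g_1$ is also large, the inner bound is a sum over the gain classes, while Theorem 4 gives only their maximum. This paper does not determine which of the two has the correct order in that case.

## IV. Conclusion

This paper shows that linear feedback asymptotically attains the Ozarow–Leung outer bound of the Gaussian broadcast channel at high rates. The convergence is exponential in the smallest nonzero rate, and it is uniform in the number of receivers and in their noise variances. At lower rates, each receiver contributes its gain in proportion to its rate. This gives an approximation of the entire capacity region whose gap does not depend on the number of receivers.

## Appendix

### A. Proof of Theorem 1

Let $\mathbf Y_k=(Y_1,\dots,Y_k)$ and $U_{k,i}=(M_1,\dots,M_k,\mathbf Y_k^{i-1})$, with $U_{0,i}$ constant. Let $\bar Y_{k,i}=\sum_{j\le k}g_jY_{j,i}/G_k$. This is $X_i$ plus noise of variance $1/G_k$. The differences $Y_{j,i}-\bar Y_{k,i}$, $j\le k$, are independent of $(U_{k,i},\bar Y_{k,i})$. By Fano's inequality,
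$$
\begin{aligned}
NR_k-o(N)&\le\sum_iI(M_k;\mathbf Y_{k,i}\mid M_1,\dots,M_{k-1},\mathbf Y_k^{i-1})\\
&\le\sum_iI(U_{k,i};\bar Y_{k,i}\mid U_{k-1,i}).
\end{aligned}
$$
Choose the time $i$ uniformly at random and include it in every $U_k$, including $U_0$. Define $\alpha_k$ and $\beta_k$ by
$$\alpha_k+\frac1{G_k}=\frac{e^{2h(\bar Y_k|U_{k-1})}}{2\pi e},\qquad \beta_k+\frac1{G_k}=\frac{e^{2h(\bar Y_k|U_k)}}{2\pi e}.$$
Then $\alpha_k+1/G_k\ge e^{2R_k-o(1)}(\beta_k+1/G_k)$.

Given $U_k$, the variable $\bar Y_k$ is distributed as $\bar Y_{k+1}$ plus independent Gaussian noise of variance $1/G_k-1/G_{k+1}$. The conditional entropy power inequality gives $\beta_k\ge\alpha_{k+1}$. Also $\beta_K\ge0$, and $\alpha_1$ is at most the average power. Chaining these inequalities gives (1). ∎

### B. Proof of Lemma 3

Write $s(A)=\sum_{k\in A}s_k$ and $[n]=\{1,\dots,n\}$. Let $s_{-i}$ be the vector $s$ without its $i$th entry.

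(i) *The solutions.* Consider the homogeneous system
$$p_m(w):=\sum_{k=1}^ns_kw_k^m=0,\qquad m=1,\dots,n-1. \tag{8}$$
Every nonzero solution has distinct nonzero coordinates. Otherwise its nonzero coordinates take $d$ distinct values with $1\le d\le n-1$. Each value has positive total weight, so the first $d$ equations contradict the invertibility of a Vandermonde matrix.

The Jacobian $(ms_kw_k^{m-1})$ therefore has rank $n-1$ at every such solution. By Bézout's theorem, (8) has exactly $(n-1)!$ solutions in projective space, all simple.

Each solution satisfies
$$\sum_ks_kf(w_k)=s([n])\,f(0)\qquad\text{for all polynomials } f \text{ of degree less than } n. \tag{9}$$
Put $t_k=1/w_k$. Taking Lagrange basis polynomials in (9) gives (3). Equivalently,
$$\sum_k\frac{s_k}{t-t_k}=\frac{t^{n-1}}{\prod_k(t-t_k)}. \tag{10}$$

(ii) *A bound for each solution.* Let $\rho_k=|t_k|$, $T=\max\rho_k$ and $\tau=\min\rho_k$. We use twice the elementary inequality
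$$\int_0^1\log|x-y|\,dx\ge-\log(2e),\qquad0\le y\le1. \tag{11}$$

First, let $u(t)=\sum_ks_k\log|t-t_k|$, with $u(t_k)=-\infty$. By (10), its only critical point is $0$. For large $a$ the set $\{u\le a\}$ is star-shaped, because $u$ increases along rays outside $|t|\le T$. There are no critical values above $u(0)$, so the gradient flow shows that $\{u\le a\}$ is connected for every $a>u(0)$.

This set contains $0$ and all the $t_k$. Hence it meets every circle $|t|=\rho$ with $0<\rho<T$. Letting $a\downarrow u(0)$ gives $\sum_ks_k\log|\rho-\rho_k|\le u(0)$. Averaging over $\rho\in(0,T)$ and using (11),
$$\log T\le\sum_ks_k\log\rho_k+\log(2e). \tag{12}$$

Second, let $\rho>\tau$ differ from all $\rho_k$. Multiply (10) by $t$ and average over the circle $|t|=\rho$. This gives
$$s_n\le\sum_{k:\rho_k<\rho}s_k\le\prod_k|1-\rho_k/\rho|^{-1}.$$
Take logarithms, put $\rho=\tau/x$, and integrate over $x\in(0,1)$. By (11),
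$$\frac1n\sum_k\log\rho_k\le\log\tau+\log(2e)+\frac1n\log\frac1{s_n}. \tag{13}$$
By (4), $1/s_n\le n(n-1)/\varepsilon\le2^n/\varepsilon$. Adding (12) and (13) yields
$$\log\frac T\tau\le\Theta+2\log(2e)+\log2+\frac12\log\frac1\varepsilon, \tag{14}$$
where
$$\Theta=\sum_{i\ne j}\frac{s_i}n\log\frac{\rho_i}{\rho_j}.$$
It remains to find a solution with small $\Theta$. Since $\Theta$ is linear in the $\log\rho_k$, its average over all solutions can be computed.

(iii) *The average over all solutions.* In this step the weights are arbitrary positive numbers. Let $\Delta(s)=|\mathrm{Res}(p_1,\dots,p_n)|$ be the modulus of the multivariate resultant. We derive a product formula for it, without claiming that the formula is new. Weighted power sums are studied for other purposes in [17].

By (i), the system (8) has no nonzero solution with $w_j=0$, so $\Delta(s_{-j})\ne0$. Poisson's formula [18, Ch. 3] then states that, for any form $f$ of degree $d$ and any $j$,
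$$|\mathrm{Res}(p_1,\dots,p_{n-1},f)|=\Delta(s_{-j})^d\prod_w\left|\frac{f(w)}{w_j^d}\right|. \tag{15}$$
The product is over the $(n-1)!$ solutions. Take $f=w_i$ and compare (15) for the indices $j$ and $i$. This gives
$$\prod_w|w_i/w_j|=\Delta(s_{-i})/\Delta(s_{-j}). \tag{16}$$

Applying (9) to the polynomial $x^n-\prod_k(x-w_k)$ shows that $|p_n(w)|=s([n])\prod_k|w_k|$ at every solution. So (15) with $f=p_n$, together with (16), gives
$$\Delta(s)=s([n])^{(n-1)!}\prod_k\Delta(s_{-k}).$$
For one variable, $\Delta(s_1)=s_1$. By induction,
$$\Delta(s)=\prod_{\emptyset\ne A\subseteq[n]}s(A)^{(|A|-1)!\,(n-|A|)!}.$$
Substitute this formula, for $n-1$ variables, into (16). For $i\ne j$,
$$\frac1{(n-1)!}\sum_w\log\frac{\rho_i}{\rho_j}=\sum_{B\subseteq[n]\setminus\{i,j\}}\frac1{(n-1)\binom{n-2}{|B|}}\log\frac{s_i+s(B)}{s_j+s(B)}. \tag{17}$$

(iv) *Bounding the average.* Return to weights with sum one. For a positive vector $x$ with $n-1$ entries, let
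$$\Phi(x)=\mathbb E\log\frac1{x(A)} .$$
Here $|A|$ is uniform on $\{1,\dots,n-1\}$, and $A$ is a uniform set of indices of that size.

Bound the numerator in (17) by one, and average over $j\ne i$. The set $B\cup\{j\}$ then has the law of $A$. Hence the average of $\Theta$ over the solutions is at most $\max_i\Phi(s_{-i})$.

Let $v_l=\varepsilon/(l(l+1))$ for $1\le l\le n-1$. By (4), the sum of the $m$ smallest entries of $s_{-i}$ is at least the corresponding sum for $v$, for every $m$. The function $\Phi$ is symmetric, convex and decreasing. For such functions these inequalities imply $\Phi(s_{-i})\le\Phi(v)$, by the weak majorization theorem [19, 3.A.8 and 3.C.2].

Let $l^*=\min A$, so that $v(A)\ge v_{l^*}$. If the size zero were also allowed, $A$ would be the set of indices preceding a marker in a random ordering. It would avoid $m$ given indices with probability $1/(m+1)$. Excluding the empty set lowers this probability, so $\Pr(l^*>m)\le1/(m+1)$. Therefore
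$$\Phi(v)\le\log\frac2\varepsilon+\sum_{m\ge1}\frac{\log(1+2/m)}{m+1}\le\log\frac2\varepsilon+2 .$$
Some solution has $\Theta$ no larger than this. For that solution, (14) gives
$$T/\tau\le(2e)^4\varepsilon^{-3/2}<900\,\varepsilon^{-3/2}. \qquad ∎$$

### C. Proof of Theorem 4

**Lemma 4.** Let $U$ be finite-valued, and let $(U,X,Z)$ have any joint law. Let $\gamma>g>0$, and let $W\sim\mathcal N(0,1/\gamma)$ be independent of $(U,X,Z)$. Put $p=1-g/\gamma$. Then
$$I(U;X+Z)\le I(U;X+W)+\frac1p\,\mathbb E\,D\big(P_{Z|U,X}\,\big\|\,\mathcal N(0,1/g)\big).$$

*Proof:* Let $W'\sim\mathcal N(0,1/g-1/\gamma)$ be independent of everything else. Borell's reverse hypercontractive inequality [20], with exponents $0$ and $p$, states that every bounded $f\ge0$ satisfies
$$\mathbb E_W\log\mathbb E_{W'}f(W+W')\ge\frac1p\log\mathbb Ef(W+W')^p .$$
By the variational formula for relative entropy, the right side is at least
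$$\mathbb E_Q\log f-\frac1pD\big(Q\,\|\,\mathcal N(0,1/g)\big)$$
for every law $Q$.

Let $q(u|y)$ be the posterior of $U$ given $X+Z=y$. For each $(u,x)$, take $f(z)=q(u|x+z)$ and $Q=P_{Z|U=u,X=x}$. Average over $(U,X)$. The term $\mathbb E_Q\log f$ becomes $-H(U|X+Z)$. The left side becomes at most $-H(U|X+W)$, because $\mathbb E_{W'}q(\cdot|v+W')$ is a probability distribution for each $v$. ∎

Fix $m$. Let $\mathcal L$ be the set of $k\le m$ with $R_k<1$, and let $\mathcal J$ be the set of the other $k\le m$. Put $\gamma=2\hat G_m$. Define an auxiliary output $V_i=X_i+W_i$ with fresh independent noise of variance $1/\gamma$. This output is not fed back. Let $\mathsf H_i$ consist of $M$ and the noises of all actual receivers before time $i$.

(i) Fix $k\in\mathcal L$ and put $E_i=(Y_k^{i-1},V_{i+1}^N)$. Replacing one output at a time gives
$$I(M_k;Y_k^N)-I(M_k;V^N)=\sum_i\big[I(M_k;Y_{k,i}|E_i)-I(M_k;V_i|E_i)\big].$$
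The noise $W_i$ is independent of $(M_k,X_i,Z_{k,i},E_i)$, so Lemma 4 applies conditionally on $E_i$. The expected divergence is
$$I(Z_{k,i};M_k,X_i,E_i)\le I(Z_{k,i};\mathsf H_i,V^N).$$
Hence
$$(1-g_k/\gamma)\,I(M_k;Y_k^N)\le I(M_k;V^N)+\sum_iI(Z_{k,i};\mathsf H_i,V^N). \tag{18}$$

(ii) Let $\tilde Z_i$ collect the noises at time $i$ of all actual receivers outside $\mathcal J$. Let $O=(V^N,Y_{\mathcal J}^N)$. The entries of $\tilde Z_i$ are independent of each other and of $(M,\tilde Z^{i-1})$. Also $\mathsf H_i$ is a function of $(M,\tilde Z^{i-1},O)$. Thus
$$\sum_{k\in\mathcal L}I(Z_{k,i};\mathsf H_i,V^N)\le I(\tilde Z_i;\mathsf H_i,V^N)\le I(\tilde Z_i;O\mid M,\tilde Z^{i-1}).$$

Sum (18) over $\mathcal L$, and add the inequalities $I(M_k;Y_k^N)\le I(M_k;O)$ for $k\in\mathcal J$. By Fano's inequality and the independence of the messages, a code of power $P$ satisfies
$$
\begin{aligned}
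N\Big(S_m-\sum_{k\in\mathcal L}\frac{R_kg_k}\gamma\Big)-o(N)&\le I(M,\tilde Z^N;O)\\
&\le\sum_i\big[h(V_i,Y_{\mathcal J,i})-h(W_i,Z_{\mathcal J,i})\big]\\
&\le\frac N2\log\Big(1+P\Big(\gamma+\sum_{k\in\mathcal J}g_k\Big)\Big).
\end{aligned}
$$
The second step uses that $X_i$ is determined by $M$, $\tilde Z^N$ and the past of $O$.

(iii) By the definition of $\hat G_m$,
$$\sum_{k\in\mathcal J}g_k\le\hat G_m,\qquad \sum_{k\in\mathcal L}R_kg_k\le\min\{1,S_m\}\,\hat G_m .$$
Consequently
$$3P\hat G_m\ge e^{2S_m-\min\{1,S_m\}}-1\ge\frac{e^{2S_m}-1}{e+1}.$$
Since $3(e+1)<12$, the theorem follows. ∎

### D. Proof of Theorem 5

Call receiver $k$ an *anchor* if $F_{k-1}\le26g_k$. Receiver 1 is an anchor. The other receivers form maximal *runs* $\{a+1,\dots,m\}$, each following an anchor $a$. Note that $F_a\le27g_a$.

We construct designs for the anchors and the runs, and superpose them in order by Lemma 1. A design whose first receiver is $k$ then has its power multiplied by $e^{2S_{k-1}}$. It suffices to compare each such contribution with the corresponding terms of (7).

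(i) *Anchors and short runs.* An anchor has $\hat G_k\le27g_k$. In a run of sum rate below 13, every receiver has
$$\hat G_k\le g_k+27g_a+13g_k\le41g_k .$$
Give each of these receivers its single-user design. Its contribution is at most 41 times its term in (7).

(ii) *Long runs.* Suppose that a run has sum rate $\sigma=S_m-S_a\ge13$. Let $d=\sigma/\lfloor\sigma/13\rfloor$, so that $13\le d<26$. We round the rates by systematic sampling. Place a grid of spacing $d$ with a uniformly random offset on $[S_a,S_m)$. Let $R_k'$ be $d$ times the number of grid points in $[S_{k-1},S_k)$.

Then $\mathbb ER_k'=R_k$, and the rates $R_k'$ always sum to $\sigma$. Call $k$ *selected* if $R'_k>0$. In that case $R_k'\ge13$.

For a selected $k$, let $G_k'$ be the total gain of the selected receivers in $\{a+1,\dots,k\}$. Consecutive unselected receivers have total rate at most 26. Their gains are at most that of the next selected receiver. Hence
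$$F_k\le27g_a+27G_k'\le54G_k' .$$

Suppose that $j$ grid points lie in $[S_k,S_m)$. Then $S_m-S_k\le(j+1)d$. Every non-anchor $l$ satisfies $F_l\le(1+R_l/26)F_{l-1}$, so
$$F_m\le e^{j+1}F_k .$$
The rounded rates up to and including $k$ sum to $\sigma-jd$. Distinct selected receivers have distinct values of $j$. For the selected receivers of this run, it follows that
$$P_{\rm OL}(\mathbf R')\le\sum_{j\ge0}\frac{54\,e^{j+1}e^{2\sigma-26j}}{F_m}\le\frac{147\,e^{2\sigma}}{F_m}.$$

Since $1+288e^{-26/5}<3$, Theorem 3 supplies a design for $\mathbf R'$ whose contribution is at most $441\,e^{2S_m}/F_m$. On the other hand, $\hat G_k\le\frac{27}{26}F_m$ throughout the run. Its terms in (7) therefore sum to at least
$$\frac{26}{27}\,(1-e^{-26})\,\frac{e^{2S_m}}{F_m}.$$
The ratio of the two quantities is below 460.

(iii) *Time sharing.* Rounding preserves the sum rate of each run, so it does not change the multipliers in Lemma 1. Every outcome of the rounding thus has a design of power at most $500\,\hat P(\mathbf R)$. There are finitely many outcomes, and their average rate tuple is $\mathbf R$. Theorem 2 and the convexity of $P_{\rm lin}$ complete the proof. ∎

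## References

[1] L. H. Ozarow and S. K. Leung-Yan-Cheong, "An achievable region and outer bound for the Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 30, 1984.

[2] G. Kramer, "Feedback strategies for white Gaussian interference networks," *IEEE Trans. Inf. Theory*, vol. 48, 2002.

[3] P. P. Bergmans, "A simple converse for broadcast channels with additive white Gaussian noise," *IEEE Trans. Inf. Theory*, vol. 20, 1974.

[4] A. El Gamal, "The capacity of the physically degraded Gaussian broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 27, 1981.

[5] J. P. M. Schalkwijk and T. Kailath, "A coding scheme for additive noise channels with feedback—I: No bandwidth constraint," *IEEE Trans. Inf. Theory*, vol. 12, 1966.

[6] O. Shayevitz and M. Wigger, "On the capacity of the discrete memoryless broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

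[7] R. Venkataramanan and S. S. Pradhan, "An achievable rate region for the broadcast channel with feedback," *IEEE Trans. Inf. Theory*, vol. 59, 2013.

[8] N. Elia, "When Bode meets Shannon: Control-oriented feedback communication schemes," *IEEE Trans. Autom. Control*, vol. 49, 2004.

[9] E. Ardestanizadeh, P. Minero, and M. Franceschetti, "LQG control approach to Gaussian broadcast channels with feedback," *IEEE Trans. Inf. Theory*, vol. 58, 2012.

[10] M. Gastpar, A. Lapidoth, Y. Steinberg, and M. Wigger, "Coding schemes and asymptotic capacity for the Gaussian broadcast and interference channels with feedback," *IEEE Trans. Inf. Theory*, vol. 60, 2014.

[11] S. Belhadj Amor, Y. Steinberg, and M. Wigger, "MIMO MAC-BC duality with linear-feedback coding schemes," *IEEE Trans. Inf. Theory*, vol. 61, 2015.

[12] Y.-H. Kim, "Feedback capacity of stationary Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 56, 2010.

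[13] J. B. Garnett, *Bounded Analytic Functions*. Academic Press, 1981.

[14] A. Gohari and C. Nair, "Outer bounds for multiuser settings: The auxiliary receiver approach," *IEEE Trans. Inf. Theory*, vol. 68, 2022.

[15] J. Liu, R. van Handel, and S. Verdú, "Second-order converses via reverse hypercontractivity," *Math. Stat. Learn.*, vol. 2, 2019.

[16] J. Liu and A. Özgür, "Capacity upper bounds for the relay channel via reverse hypercontractivity," *IEEE Trans. Inf. Theory*, vol. 66, 2020.

[17] J. Hickman and J. Wright, "Counting factorisations of monomials over rings of integers modulo $N$," arXiv:1711.05673, 2017.

[18] D. A. Cox, J. Little, and D. O'Shea, *Using Algebraic Geometry*, 2nd ed. Springer, 2005.

[19] A. W. Marshall, I. Olkin, and B. C. Arnold, *Inequalities: Theory of Majorization and Its Applications*, 2nd ed. Springer, 2011.

[20] C. Borell, "Positivity improving operators and hypercontractivity," *Math. Z.*, vol. 180, 1982.
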